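\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\On}{\mathrm{On}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\cat}{{}^\frown}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}
\title[Trichotomy fails at $\kappa^+$]{A Short Proof that the Trichotomy
Theorem Fails at $\kappa^+$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kojman and Shelah that the
Trichotomy Theorem fails for sequences of length $\kappa^+$. The
counter-example is defined by a single formula.
\end{abstract}
\maketitle

\section{Introduction}

By Shelah's Trichotomy Theorem, a sequence of ordinal functions on $\kappa$
which increases modulo an ideal, and whose length is regular and larger than
$\kappa^+$, behaves in one of three ways. Kojman and Shelah \cite{KS} showed,
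for every infinite $\kappa$, that a sequence of length $\kappa^+$ may avoid
all three.

Their proof is the only earlier one we know of. It filters the ordinals
$(\kappa^+)^n$ according to their digits in base $\kappa^+$, and builds the
sequence by a transfinite recursion which realizes all finite patterns of
values in the layers of the filtration. Upper bounds are then obtained from
immediate successors in the filtration, and are compared by a computation
with carries.

The proof below needs no recursion, no filtration and no ordinal arithmetic.
The values of our functions are finite words in dictionary order. The word
$f_\alpha(i)$ ends with the letter $\alpha$, and for $\alpha<\beta$ it is
almost always an initial segment of $f_\beta(i)$. The Trichotomy then fails
because $\kappa$ words cannot use up $\kappa^+$ letters.

We keep the general plan of \cite{KS}: pair the sequence with a sequence of
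upper bounds, get the ultrafilter from the finite intersection property, and
show that small sets miss one of the resulting intervals. Dictionary order
is implicit in the expansions used there. The index set in our formula is
the one from the classical construction of independent families
\cite{H,EK}. The initial segment requirement is a form of the finite square
principle of Kennedy and Shelah \cite[Definition~3]{KeS}. No result from
these papers is assumed.

\section{The Counter-example}

Fix an infinite cardinal $\kappa$. For a proper ideal $I$ over $\kappa$ and
$f,g:\kappa\to\On$, the relations $f<_Ig$ and $f\le_Ig$ mean that
$f(i)<g(i)$, respectively $f(i)\le g(i)$, for all $i$ outside a set in $I$.
We also use the dual filter of $I$ as a subscript, with the same meaning. An
\emph{exact upper bound} of a $<_I$-increasing sequence
$\overline f=\langle f_\alpha:\alpha<\lambda\rangle$ is a function $h$ such
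that $f_\alpha\le_Ih$ for all $\alpha$, and every $g<_Ih$ satisfies
$g<_If_\beta$ for some $\beta$.

We state Shelah's theorem \cite[II, 1.2]{CA} only to name its three
conditions.

\begin{theorem}[The Trichotomy Theorem]\label{tri}
Let $\overline f=\langle f_\alpha:\alpha<\lambda\rangle$ be a
$<_I$-increasing sequence in $\On^\kappa$, with $\lambda>\kappa^+$ regular.
Then at least one of the following holds.
\begin{enumerate}
\item There is an exact upper bound $h$ of $\overline f$ such that
$\cf h(i)>\kappa$ for every $i<\kappa$.
\item For some ultrafilter $U$ extending the dual of $I$ and some sets of
ordinals $S(i)$, $i<\kappa$, each of size at most $\kappa$, every
$\alpha<\lambda$ admits $h\in\prod_{i<\kappa}S(i)$ and $\beta<\lambda$ with
$f_\alpha<_Uh<_Uf_\beta$.
\item For some $h\in\On^\kappa$ the sets
$t_\alpha=\{i<\kappa:f_\alpha(i)>h(i)\}$ are not eventually constant modulo
$I$.
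\end{enumerate}
\end{theorem}

\begin{theorem}[Kojman and Shelah]\label{main}
Every infinite cardinal $\kappa$ carries an ultrafilter $U$ for which some
$<_U$-increasing sequence
$\overline f=\langle f_\alpha:\alpha<\kappa^+\rangle$ in $\On^\kappa$
satisfies none of the conditions 1, 2 and 3, where $I$ is the dual of $U$.
\end{theorem}

\begin{proof}
Put $\lambda=\kappa^+$. A \emph{word} is a finite sequence of ordinals
$\le\lambda$, called its \emph{letters}. We write $u\cat\alpha$ for $u$
followed by the letter $\alpha$, and $u\lhd v$ if $u$ is a proper initial
segment of $v$. Words are ordered as in a dictionary: $u<v$ if $u\lhd v$, or
if $u$ has the smaller letter at the first place where $u$ and $v$ have
different letters.

For each $n<\omega$ the words of length at most $n$ are well ordered. Indeed,
padding them on the right with a blank smaller than all letters embeds them
in a finite lexicographic power of a well order.

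\begin{fact}\label{cone}
If $u\le w\le u\cat\lambda$, then $w$ begins with $u$.
\end{fact}

\begin{proof}
If $u\le w$ and $w$ does not begin with $u$, then $w$ first differs from $u$
by having a larger letter at some place of $u$. Hence $w>u\cat\lambda$.
\end{proof}

For $\alpha<\lambda$ choose surjections $\pi_\alpha:\kappa\to\alpha+1$ and
pairwise distinct sets $x_\alpha\subseteq\kappa$. There are $\kappa$ pairs
$(a,F)$ in which $a\subseteq\kappa$ is finite and
$F:\mathcal P(a)\to\kappa^{<\omega}$. List them as
$\langle(a_i,F_i):i<\kappa\rangle$ and define the words
\[
 f_\alpha(i)=\bigl(\pi_\alpha\circ F_i(x_\alpha\cap a_i)\bigr)\cat\alpha,
 \qquad\qquad g_\alpha(i)=f_\alpha(i)\cat\lambda .
\]

Since $F_i$ has finitely many values, the lengths of these words have a bound
$n(i)<\omega$ which does not depend on $\alpha$. Let $W_i$ be the set of all
words of length at most $n(i)$. At coordinate $i$, identify each word of
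$W_i$ with its position in the well order of $W_i$. In this way $W_i$ becomes
an initial segment of the ordinals, and $f_\alpha,g_\alpha\in\On^\kappa$.

\begin{claim}\label{fip}
The sets $C_{\alpha,\beta}=\{i<\kappa:f_\alpha(i)\lhd f_\beta(i)\}$, for
$\alpha<\beta<\lambda$, all belong to one ultrafilter over $\kappa$.
\end{claim}

\begin{proof}
Given $\alpha_0<\dots<\alpha_l<\lambda$, take a finite $a\subseteq\kappa$ for
which the sets $x_{\alpha_k}\cap a$, $k\le l$, are distinct. The values of $F$
on these sets can be chosen independently, and $\pi_{\alpha_k}$ is onto
$\alpha_k+1$. So there is $F:\mathcal P(a)\to\kappa^{<\omega}$ with
\[
 \pi_{\alpha_k}\circ F(x_{\alpha_k}\cap a)=\langle\alpha_j:j<k\rangle
 \qquad\text{for all }k\le l.
\]
If $i$ is the index of $(a,F)$, then
$f_{\alpha_k}(i)=\langle\alpha_0,\dots,\alpha_k\rangle$ for all $k\le l$. Thus
$i\in C_{\alpha_j,\alpha_k}$ whenever $j<k\le l$, which proves the finite
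intersection property.
\end{proof}

Fix such an ultrafilter $U$. For $i\in C_{\alpha,\beta}$ the word $f_\beta(i)$
continues $f_\alpha(i)$ with a letter smaller than $\lambda$, and therefore
\begin{equation}\label{between}
 f_\alpha(i)<f_\beta(i)<g_\alpha(i).
\end{equation}
So $\overline f$ is $<_U$-increasing. Each $g_\alpha$ bounds a tail of
$\overline f$, and hence all of it:
\begin{equation}\label{bound}
 f_\beta<_Ug_\alpha\qquad\text{for all }\alpha,\beta<\lambda.
\end{equation}

\begin{claim}\label{miss}
Let $S(i)$, $i<\kappa$, be sets of ordinals of size at most $\kappa$. Then
there is $\delta<\lambda$ such that, for every $i<\kappa$, the closed interval
$[f_\delta(i),g_\delta(i)]$ is disjoint from $S(i)$.
\end{claim}

\begin{proof}
The sets $S(i)\cap W_i$ contain at most $\kappa$ words altogether, so some
letter $\delta<\lambda$ occurs in none of these words. But every ordinal in
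$[f_\delta(i),g_\delta(i)]$ is a word of $W_i$ which, by Fact~\ref{cone},
begins with $f_\delta(i)$, and so contains $\delta$.
\end{proof}

\begin{claim}\label{fail}
Each of the conditions 1, 2 and 3 fails for $\overline f$ and $U$.
\end{claim}

\begin{proof}
1. Suppose $h$ is any exact upper bound, and take $\delta$ from
Claim~\ref{miss} for $S(i)=\{h(i)\}$. As $f_\delta\le_Uh$, we get
$g_\delta<_Uh$. By exactness $g_\delta<_Uf_\beta$ for some $\beta$, contrary
to \eqref{bound}.

2. Suppose the sets $S(i)$ witness condition 2. The ultrafilter in that
condition can only be $U$. Take $\delta$ from Claim~\ref{miss}, and then
$h\in\prod_{i<\kappa}S(i)$ and $\beta$ with $f_\delta<_Uh<_Uf_\beta$. We get
$g_\delta<_Uh<_Uf_\beta$, again contrary to \eqref{bound}.

3. Let $h\in\On^\kappa$. If $h<_Uf_\alpha$ for some $\alpha$, then
$t_\beta\in U$ for all $\beta\ge\alpha$. Otherwise no $t_\beta$ is in $U$. In
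both cases the sets $t_\beta$ are eventually constant modulo the dual of $U$.
\end{proof}

This proves Theorem~\ref{main}.
\end{proof}

\begin{remark}
The three conditions also fail for every proper ideal $I$ whose dual contains
the sets $C_{\alpha,\beta}$. The arguments for 1 and 2 are the same. For 3,
take $\delta$ from Claim~\ref{miss} for $S(i)=\{h(i)\}$. By \eqref{between},
$t_\beta$ and $t_\delta$ agree on $C_{\delta,\beta}$ for all $\beta>\delta$.

Moreover, after Claim~\ref{fip} we used only that $f_\alpha(i)$ is a word of
length less than $n(i)$ which contains $\alpha$ and omits $\lambda$. For
$\kappa=\omega$ one can therefore use other words. There are injections
$e_\alpha:\alpha\to\omega$, $\alpha<\omega_1$, any two of which differ at only
finitely many points of their common domain \cite[II, proof of 5.9]{Ku}. Let
$f_\alpha(i)$ list $\{\xi<\alpha:e_\alpha(\xi)<i\}\cup\{\alpha\}$ in increasing
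order, and let $n(i)=i+2$. For $\alpha<\beta$ we have $i\in C_{\alpha,\beta}$
as soon as $i$ exceeds $e_\beta(\alpha)$ and the values of $e_\alpha$ and
$e_\beta$ at the points where they differ. This one sequence is thus a
counter-example modulo the ideal of finite sets, and modulo every
non-principal ultrafilter over $\omega$.
\end{remark}

\end{document}
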